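\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}

\def\p{\partial}
\def\Om{\Omega}
\def\eps{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}

\title{Global regularity and long-time dynamics of a parabolic-ODE angiogenesis model in arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we study the parabolic-ODE system $\p_tu=\Delta u-\nabla\cdot(u\chi(v)\nabla v)$, $\p_tv=-uf(v)$ in a smooth bounded domain of $\mathbb R^n$ with no-flux boundary conditions. It describes cells that are attracted by an immobile substance which they consume. In 2004, Corrias, Perthame and Zaag asked whether large solutions of this system stay smooth. For a class of coefficients that includes the prototype $\chi\equiv{\rm const}>0$, $f(v)=v$, we prove in every dimension that classical solutions are global and uniformly bounded, and that they converge to the homogeneous state. No smallness, symmetry, convexity or logistic damping is assumed, and several substances are allowed. The proof carries an argument from the theory of parabolic-ODE epidemic models over from large times to small scales: a Harnack inequality for the mobile component is combined with a dichotomy for its cumulative density.
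\end{abstract}

\maketitle

\section{Introduction}

Many cells navigate by chemical cues that hardly move. During tumor-induced angiogenesis, endothelial cells follow the gradients of growth factors and matrix proteins, and they deplete these substances as they advance \cite{AC}. The same approximation appears in the description of bacterial bands by Keller and Segel \cite{KS}. In such situations a parabolic equation for the cells is coupled with an ordinary differential equation (ODE) at each point of the habitat. The basic model is
\begin{equation}\label{basic}
\p_tu=\Delta u-\nabla\cdot(u\chi(v)\nabla v),\qquad \p_tv=-uf(v),
\end{equation}
where $u$ is the cell density, $v$ is the concentration of the substance, $\chi>0$ is the sensitivity and $f>0$ is the uptake rate.

The analysis of such systems goes back to Rascle \cite{Rascle}; see also \cite{FFH,FT}. Corrias, Perthame and Zaag \cite{CPZ1,CPZ2} used an entropy, available when $\chi f$ is increasing, to construct global weak solutions of \eqref{basic}. They obtained $L^p$ bounds when $\|u_0\|_{L^{n/2}}$ is small, and they left open whether smoothness persists or breaks down for large data \cite{CPZ2}. The system is invariant under $(u,v)\mapsto(r^2u,v)(r^2t,rx)$. The entropy is therefore critical for $n=2$ and supercritical for $n\ge3$. To our knowledge, the question has remained open for every $n\ge3$, even when $\chi\equiv1$ and $f(v)=v$. Three-dimensional results for haptotaxis models, such as \cite{WW}, concern degradation by a diffusing enzyme, which regularizes the coupling.

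More is known when the substance diffuses, that is, when $\p_tv=\Delta v-uv$. Tao and Winkler \cite{TW} proved eventual smoothness in three dimensions; see \cite{LW} for a survey. Recently Shi, Wang and Yang \cite{SWY1,SWY2} obtained global classical solutions for large data. They define a terminal value of $v$ at each point through the heat kernel, prove that parabolic rescalings of $v$ converge to this value, and combine this with a localized entropy estimate. We also use terminal values and a localized entropy. However, their argument rests on the diffusion of $v$. In \eqref{basic} the second equation does not relate the values of $v$ at different points, and it does not smooth out gradients created in the past.

The aim of this paper is to answer the question of Corrias, Perthame and Zaag in bounded domains of any dimension. Since applications often involve more than one substance, we consider
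\begin{equation}\label{model}
\begin{cases}
\p_tu=\Delta u-\nabla\cdot\big(u\sum_{j=1}^N\chi_j(v_j)\nabla v_j\big), & x\in\Om,\ t>0,\\
\p_tv_j=-uf_j(v_j),\quad 1\le j\le N, & x\in\bar\Om,\ t>0,\\
\p_\nu u=u\sum_{j=1}^N\chi_j(v_j)\p_\nu v_j, & x\in\p\Om,\ t>0,\\
u(0,x)=u_0(x),\quad v_j(0,x)=v_{j0}(x), & x\in\bar\Om.
\end{cases}
\end{equation}
Here $\Om\subset\mathbb R^n$, $n\ge1$, is a smooth bounded domain with outer normal $\nu$. Our results will also apply to the Anderson--Chaplain model \cite{AC},
\begin{equation}\label{ACmodel}
\begin{cases}
\p_tu=d\Delta u-\nabla\cdot\Big(\dfrac{\chi_0u}{1+k_0c}\nabla c+\rho_0u\nabla w\Big), & x\in\Om,\ t>0,\\
\p_tc=-k_1uc,\qquad \p_tw=k_2u-k_3uw, & x\in\bar\Om,\ t>0,
\end{cases}
\end{equation}
with zero total flux on $\p\Om$, where $c$ is the angiogenic factor and $w$ is fibronectin.

Our starting point is an argument of Peng, Salako and Wu \cite{PSW} for an SIS epidemic model with immobile susceptibles. They use the Harnack inequality of \cite{Huska} to compare the time integral of the mobile density at one point with that at all other points. They then argue according to whether this integral is finite or infinite. We apply this scheme at small scales around a possible singular point $(T,y)$, with the cumulative density $\int_0^Tu(t,y)\,dt$.
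\begin{itemize}
\item If it is infinite, the substances are exhausted near $y$, and the taxis is weak there.
\item If it is finite, a Harnack inequality shows that the density accumulated shortly before $T$ is small on average over small balls around $y$.
\end{itemize}
In both cases we prove that the oscillation of $u$ decays as the balls shrink.

Two new ingredients are needed. First, the inequality of \cite{Huska} requires bounded coefficients, which is what we are trying to prove. Lemma \ref{lem-harnack} provides a one-sided substitute. Second, since $v$ remembers its past, we measure oscillations on cylinders whose radius shrinks while their time interval stays fixed. We also use Moser's logarithmic method \cite{Moser} and a Campanato-type iteration \cite{Gia}. The usefulness of monotonicity in time for Harnack inequalities with time-dependent weights is known from work on random walks \cite{DHZ}.

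Section 2 contains the statements. The results for \eqref{model} are proved in Section 3, and those for \eqref{ACmodel} in Section 4. Section 5 discusses their meaning and their limits.

\section{Statement of main results}

We write $v=(v_1,\dots,v_N)$, $\bar u_0=|\Om|^{-1}\int_\Om u_0$, and $\|\cdot\|_\infty$ for the norm of $L^\infty(\Om)$.

\subsection{Results for system \eqref{model}}
We assume the following for each $j$.
\begin{itemize}
\item[(H1)] $\chi_j,f_j\in C^\infty((0,\infty))$ are positive, $\int_0^1\chi_j(s)\,ds<\infty$, and $\int_0^1ds/f_j(s)=\infty$.
\item[(H2)] $(\chi_jf_j)'>0$ on $(0,\infty)$, and $\lambda_j:=\chi_j^2f_j/(\chi_jf_j)'$ satisfies $\lambda_j(s)\to0$ as $s\to0$.
\item[(H3)] $u_0,v_{j0}\in C^{2+\gamma}(\bar\Om)$ for some $\gamma\in(0,1)$, $u_0\ge0$, $u_0\not\equiv0$, $v_{j0}>0$ on $\bar\Om$, and the initial data satisfy the boundary condition.
\end{itemize}
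The inequality $(\chi_jf_j)'>0$ is the entropy condition mentioned above. The integral and limit conditions concern only the behavior near $s=0$. By a classical solution on $[0,T)$ we mean a solution with $v_j>0$ whose components belong to $C^{1+\gamma/2,2+\gamma}([0,T']\times\bar\Om)$ for all $T'<T$.

We begin with local solvability.

\begin{prop}\label{prop-local}
Assume {\rm(H1)--(H3)}. Then \eqref{model} has a unique classical solution on a maximal interval $[0,T)$, and $u>0$ on $(0,T)\times\bar\Om$. If $T<\infty$, then $\sup_{t<T}\|u(t,\cdot)\|_\infty=\infty$.
\end{prop}

Our main result excludes blow-up in finite and in infinite time.

\begin{tm}\label{th-global}
Let $n\ge1$ and assume {\rm(H1)--(H3)}. Then $T=\infty$ and
$$\sup_{t\ge0}\|u(t,\cdot)\|_\infty<\infty.$$
\end{tm}

The next theorem determines the long-time dynamics.

\begin{tm}\label{th-long}
Under the same assumptions,
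$$\|u(t,\cdot)-\bar u_0\|_\infty+\sum_{j=1}^N\|v_j(t,\cdot)\|_\infty\to0\quad\text{as }t\to\infty.$$
The convergence is exponential if every $f_j$ is linear and $\chi_j(s)=O(s^{-a})$ as $s\to0$ for some $a<1$.
\end{tm}

For a single substance with power-law uptake, we obtain the following.

\begin{coro}\label{cor}
Let $N=1$ and $f(s)=s^m$ with $m\ge1$. Suppose that one of the following holds:
\begin{itemize}
\item[\rm(i)] $\chi\in C^\infty([0,\infty))$ is positive and $\inf_{s>0}\big(s\chi'(s)/\chi(s)+m\big)>0$;
\item[\rm(ii)] $\chi(s)=\chi_0s^{-a}$ with $\chi_0>0$ and $a<1$.
\end{itemize}
Then, for all data satisfying {\rm(H3)}, the classical solution of \eqref{model} is global and bounded, and it converges uniformly to $(\bar u_0,0)$.
\end{coro}

\begin{rk}
The inequality in {\rm(i)} is the structural condition of \cite{CPZ1,CPZ2}. Case {\rm(ii)} allows every integrable power singularity, with any strength $\chi_0$. The logarithmic case $a=1$ is not covered.
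\end{rk}

\subsection{Results for system \eqref{ACmodel}}

\begin{tm}\label{th-AC}
Let $n\ge1$, $d,\chi_0,\rho_0,k_1,k_3>0$ and $k_0,k_2\ge0$. Let $u_0,c_0,w_0\in C^{2+\gamma}(\bar\Om)$ satisfy the boundary condition, with $u_0\ge0$, $u_0\not\equiv0$, $c_0>0$ and $w_0>k_2/k_3$ on $\bar\Om$. Then \eqref{ACmodel} has a unique global classical solution. It is bounded, and it converges uniformly and exponentially to $(\bar u_0,0,k_2/k_3)$.
\end{tm}

The condition on $w_0$ means that the cells initially take up more fibronectin than they produce.

\section{Proof of main results for system \eqref{model}}

Throughout this section, $C$ and $c$ denote positive constants that depend only on $\Om$, the functions $\chi_j,f_j$ and the initial data. Further dependence is shown by subscripts.

Let $P_s$ be the Neumann heat semigroup of $\Om$ and let $G$ be its kernel. We use the classical facts that $G$ is positive and symmetric, that $P_s1=1$, and that (see \cite{EI})
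\begin{equation}\label{gauss}
G(s,x,x')+\sqrt s\,|\nabla_xG(s,x,x')|\le Cs^{-n/2}e^{-c|x-x'|^2/s},\qquad 0<s\le2.
\end{equation}
Set
$$
b=\sum_j\chi_j(v_j)\nabla v_j,\qquad \omega=\exp\Big(\sum_j\int_0^{v_j}\chi_j\Big),\qquad z=\frac u\omega,\qquad J=\nabla u-ub=\omega\nabla z.
$$
Then $\p_tu=\nabla\cdot J$ and $J\cdot\nu=0$. In terms of $z$, system \eqref{model} becomes
\begin{equation}\label{zsys}
\p_tz=\Delta z+b\cdot\nabla z+\omega z^2\sum_j(\chi_jf_j)(v_j),\qquad \p_\nu z=0,\qquad \p_tv_j=-\omega zf_j(v_j).
\end{equation}
Moreover,
\begin{equation}\label{exposure}
\int_{v_j(t,x)}^{v_{j0}(x)}\frac{ds}{f_j(s)}=\int_0^tu(s,x)\,ds .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-local}]
By \eqref{gauss}, for $s\le1$ the operator $P_s$ is uniformly bounded on $C^1(\bar\Om)$ and maps $C(\bar\Om)$ into $C^1(\bar\Om)$ with norm at most $Cs^{-1/2}$. The contraction principle therefore gives a unique mild solution $(z,v)\in C([0,\tau];C^1(\bar\Om))$ of \eqref{zsys}. The time $\tau$ depends only on the $C^1$ norms of the data and a positive lower bound for the $v_{j0}$.

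By parabolic $L^p$ theory \cite[Chapter IV]{LSU}, $z$ and $\nabla z$ belong to $C^{\gamma/2,\gamma}$. The ODEs give the same for $v$ and $\nabla v$. Schauder theory then yields $z\in C^{1+\gamma/2,2+\gamma}$, and the ODEs transfer this regularity to $v$. The strong maximum principle and Hopf's lemma give $z>0$ for $t>0$. In particular, each $v_j$ decreases in time.

Suppose that $T<\infty$ and that $u$ is bounded. By \eqref{exposure} and (H1), the $v_j$ stay in a compact subset of $(0,\infty)$. Let $\max\{0,T-1\}\le t_0<t'<T$. Differentiating the ODEs in $x$ and using Gronwall's lemma, we get
$$
|\nabla v(t,x)|\le C|\nabla v(t_0,x)|+C\int_{t_0}^t|\nabla z(s,x)|\,ds,\qquad t_0\le t<T.
$$
Fix $p>n+2$ and put $Z=\|\nabla z\|_{L^{2p}((t_0,t')\times\Om)}$. The inequality $\|\nabla z\|_{L^{2p}(\Om)}^2\le C\|z\|_\infty\|z\|_{W^{2,p}(\Om)}$ and the $L^p$ estimate for \eqref{zsys} imply
$$
Z^2\le C\|z\|_{W^{1,2}_p((t_0,t')\times\Om)}\le C_{t_0}(1+Z)+C(T-t_0)Z^2 .
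$$
For $t_0$ close to $T$, this bounds $z$ in $W^{1,2}_p$ independently of $t'$. Hence $\nabla z$ and $\nabla v$ are bounded up to time $T$, which contradicts maximality.
\end{proof}

From now on $(u,v)$ is the maximal solution, and $T\in(0,\infty]$. Define
$$
W=\sum_j\frac{\chi_j}{2f_j}|\nabla v_j|^2,\qquad D=\frac{|\nabla u|^2}u+u\sum_j\frac{(\chi_jf_j)'}{2f_j}|\nabla v_j|^2,\qquad
\Lambda=2\sum_j\lambda_j,\qquad \mu=2\sum_j\chi_jf_j,
$$
where the coefficients with index $j$ are evaluated at $v_j$. The next lemma contains the entropy estimate of \cite{CPZ1}.

\begin{lem}\label{lem-basic}
There is a constant $K$ such that, on $(0,T)\times\bar\Om$,
\begin{gather}
1\le\omega\le K,\qquad \p_t\omega\le0,\qquad \omega\,\p_tz\ge\nabla\cdot(\omega\nabla z),\label{super}\\
\p_tW-J\cdot\nabla\log u=-D,\label{ident}\\
u|b|^2\le\Lambda D\le CD,\qquad |b|^2\le\mu W\le CW,\qquad |J|^2\le CuD.\label{flux}
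\end{gather}
Moreover, $\int_\Om u(t,\cdot)=\int_\Om u_0$ and
\begin{equation}\label{entropy}
\sup_{t<T}\int_\Om W+\int_0^T\!\!\int_\Om D\le C.
\end{equation}
\end{lem}

\begin{proof}
Since $0<v_j\le\|v_{j0}\|_\infty$ and $\p_tv_j\le0$, \eqref{super} follows from (H1) and $\p_t(\omega z)=\nabla\cdot(\omega\nabla z)$. From $\p_t\nabla v_j=-f_j\nabla u-uf_j'\nabla v_j$ we find
$$
\p_tW=-b\cdot\nabla u-u\sum_j\frac{(\chi_jf_j)'}{2f_j}|\nabla v_j|^2,
$$
which is \eqref{ident}. The functions $\Lambda$ and $\mu$ are bounded by (H2), so \eqref{flux} follows from the Cauchy--Schwarz inequality. Finally, the mass is conserved because $J\cdot\nu=0$, and \eqref{ident} gives $\frac d{dt}\int_\Om(u\log u+W)=-\int_\Om D$.
\end{proof}

\subsection{A localized entropy inequality}
For $y\in\bar\Om$ and $0<r\le1$, let
$$
e_r(x)=e^{-|x-y|/r},\qquad \av\phi_r=\av\phi_{y,r}=\frac{\int_\Om\phi\,e_r}{\int_\Om e_r},\qquad
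\kappa_r(t)=\av u_r,\qquad q_r(t)=\av{(\sqrt u-\sqrt{\kappa_r})^2}_r .
$$
Since $cr^n\le\int_\Om e_r\le Cr^n$, we have $\av\phi_\rho\le C(r/\rho)^n\av\phi_r$ for $\phi\ge0$ and $\rho\le r$. For any number $a\ge0$, the triangle inequality in $L^2$ gives $(\sqrt{\kappa_r}-a)^2\le\av{(\sqrt u-a)^2}_r$. Consequently,
\begin{equation}\label{q-prop}
q_r\le4\av{(\sqrt u-a)^2}_r,\qquad q_r\le4\kappa_r,\qquad q_\rho+(\sqrt{\kappa_\rho}-\sqrt{\kappa_r})^2\le C(r/\rho)^nq_r\quad(\rho\le r).
\end{equation}

We shall twice pass to the dilated domain $\Om'=(\Om-y)/r$. By scaling, the Sobolev and Gagliardo--Nirenberg inequalities involving the full $H^1$ norm hold on $\Om'$ with constants independent of $y$ and of $r\le1$. The same is true of the Poincar\'e inequality
\begin{equation}\label{poinc}
\inf_{a\in\mathbb R}\int_{\Om'\cap B_R}|\phi-a|^2\le CR^2\int_{\Om'\cap B_{CR}}|\nabla\phi|^2,\qquad R>0,
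\end{equation}
where $B_R$ is the ball of radius $R$ centered at the origin.

\begin{lem}\label{lem-interp}
For each $\delta>0$ there are $C_\delta>0$ and $\alpha_\delta\in(0,\frac14]$ such that, for all $y\in\bar\Om$, $r\le\frac12$ and $t\in(0,T)$,
\begin{equation}\label{interp1}
\av{u\log^2(u/\kappa_r)}_r\le\delta r^2\av D_r+C_\delta q_{2r},
\end{equation}
and, for every measurable $S\subset\Om$ with $\av{\one_S}_r\le\alpha_\delta$,
\begin{equation}\label{interp2}
\av{u\one_S}_r\le2\kappa_r\av{\one_S}_r+\delta\big(r^2\av D_r+q_{2r}\big).
\end{equation}
\end{lem}

\begin{proof}
We prove both inequalities with $|\nabla u|^2/u$ in place of $D$. They are then homogeneous in $u$. After dilation and normalization we may thus work on $\Om'$ with $y=0$, $r=1$ and $\kappa_1=1$.

Put $\psi=(\sqrt u-1)_+e^{-|x|/2}$. By \eqref{q-prop}, $\av{(\sqrt u-1)^2}_2\le Cq_2$. Hence
$$
\|\psi\|_{L^2}\le C,\qquad \int\psi^2e^{|x|/2}\le Cq_2,\qquad \|\psi\|_{H^1}^2\le C\av{|\nabla u|^2/u}_1+Cq_2 .
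$$
Where $u\le4$, we have $u\log^2u\le C(\sqrt u-1)^2$. Where $u>4$, we have $\sqrt u\le2\psi e^{|x|/2}$, so that $0<\log u\le C\psi^{1/n}+|x|$. Therefore
$$
\av{u\log^2u}_1\le Cq_2+C\int\psi^{2+2/n}\le Cq_2+C\|\psi\|_{H^1}\|\psi\|_{L^2}^{1+2/n}\le Cq_2+C\|\psi\|_{H^1}\sqrt{q_2},
$$
by the Gagliardo--Nirenberg inequality. Young's inequality now gives \eqref{interp1}.

Next, $u\le2+2(\sqrt u-1)_+^2$. For any $R>0$, the H\"older and Sobolev inequalities give
$$
\int_S\psi^2\le Ce^{-R/2}q_2+|S\cap B_R|^{\frac1{n+1}}\|\psi\|_{L^{2+2/n}}^2
\le Ce^{-R/2}q_2+C\big(e^R\av{\one_S}_1\big)^{\frac1{n+1}}\|\psi\|_{H^1}^2 .
$$
Choosing first $R$ large and then $\alpha_\delta$ small proves \eqref{interp2}.
\end{proof}

Given $t_1\in(0,T)$, we introduce the scale-invariant quantities
$$
\Theta(y,r)=\int_{t_1}^T\kappa_r(t)\,dt,\qquad Q(y,r)=\int_{t_1}^Tq_r(t)\,dt,
$$
and we omit $y$ when it is fixed. If $T<\infty$, then $\Theta$ is finite by conservation of mass. For any $T\le\infty$, \eqref{q-prop}, the Poincar\'e inequality on $\Om$ and \eqref{entropy} give
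\begin{equation}\label{Qfinite}
Q(y,r)\le Cr^{-n},\qquad Q(y,r)\le4\Theta(y,r).
\end{equation}
The constants $C$ never depend on $t_1$. We write $A$ for constants that may depend on $t_1$, but not on $y$ or $r$. Note that $u$, $1/u$, $W$ and $D$ are bounded by such a constant on $[t_1/2,t_1]\times\bar\Om$. Let $r_1=\frac14\min\{1,\sqrt{t_1}\}$.

\begin{lem}\label{lem-cacc}
For all $y\in\bar\Om$ and $r\le r_1$,
\begin{equation}\label{cacc}
r^2\sup_{t_1\le t<T}\av W_r+r^2\int_{t_1}^T\av D_r\,dt\le CQ(2r)+Ar^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $H(t)=\av{u\log(u/\kappa_r)+W}_r$. Then $H\ge\av W_r$ by Jensen's inequality, and $H(t_1)\le A$. Since $\av{\p_tu}_r=\kappa_r'$, we have $H'=\av{\p_tu\log(u/\kappa_r)+\p_tW}_r$. We integrate by parts and use $J\cdot\nu=0$, $|\nabla e_r|\le e_r/r$, \eqref{ident} and \eqref{flux}. This gives
$$
H'+\av D_r\le\frac1r\av{|J|\,|\log(u/\kappa_r)|}_r\le\frac14\av D_r+\frac C{r^2}\av{u\log^2(u/\kappa_r)}_r .
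$$
By \eqref{interp1} with a small fixed $\delta$, we obtain $H'+\frac12\av D_r\le Cr^{-2}q_{2r}$. Integration in time proves \eqref{cacc}.
\end{proof}

\subsection{A Harnack inequality for the cumulative density}
We first pass from a lower bound in measure to a lower bound at a point. Only \eqref{super} and $\p_\nu z=0$ are used, so the constant involves no derivative of $v$.

\begin{lem}\label{lem-growth}
For $\alpha,\delta\in(0,1)$ there is $c_{\alpha,\delta}>0$ with the following property. Let $y\in\bar\Om$, $r\le1$, $2r^2<t<T$ and $k>0$. Suppose that
$$
\av{\one_{\{u(s,\cdot)\ge k\}}}_r\ge\alpha
$$
for all $s$ in a subset of $(t-2\delta r^2,t-\delta r^2)$ of measure at least $\delta r^2/2$. Then $u(t,y)\ge c_{\alpha,\delta}k$.
\end{lem}

\begin{proof}
The properties \eqref{super} are preserved by parabolic dilations and by multiplying $z$ by a positive constant. We may therefore work on $\Om'$ with $y=0$, $r=1$ and $k=K$. Then $z\ge1$ wherever $u\ge k$.

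For $L\ge1$, set $\beta=\big(-\log(z+e^{-L})\big)_+$. Then $0\le\beta\le L$, and $\beta=0$ where $z\ge1$. By \eqref{super} and the chain rule, for almost every time and every Lipschitz function $\varphi\ge0$,
\begin{equation}\label{beta}
\int\omega\,\p_t\beta\,\varphi+\int\omega\nabla\beta\cdot\nabla\varphi+\int\omega|\nabla\beta|^2\varphi\le0 .
\end{equation}
Since $\p_t\omega\le0$, we also have $\p_t(\omega\beta^p)\le p\,\omega\beta^{p-1}\p_t\beta$ for $p\ge1$. The choices $\varphi=e_1$ and $\varphi=2\beta e_1$ in \eqref{beta} thus yield
\begin{equation}\label{beta2}
\frac d{ds}\av{\omega\beta}_1+\frac12\av{\omega|\nabla\beta|^2}_1\le\frac K2,\qquad \frac d{ds}\av{\omega\beta^2}_1\le\frac12\av{\omega\beta^2}_1 .
\end{equation}
By the first inequality and the hypothesis, there is a time $s_0\in(t-2\delta,t-\delta)$ at which
$$
\av{|\nabla\beta|^2}_1\le CL/\delta\quad\text{and}\quad\av{\one_{\{\beta=0\}}}_1\ge\alpha .
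$$
Given $\eps\in(0,\alpha/2)$, choose $R=R(\eps)$ with $\av{\one_{\{|x|\ge R\}}}_1\le\eps$. Then $\beta(s_0,\cdot)$ vanishes on a subset of $\Om'\cap B_R$ of measure at least $c\alpha$. Hence \eqref{poinc} gives $\av{\beta^2(s_0,\cdot)}_1\le\eps L^2+C_{\alpha,\delta,\eps}L$. By the second inequality in \eqref{beta2}, the same bound holds on $[t-\delta,t]$ up to a factor $C$.

Finally, let $p\ge2$, and let $\zeta$ be a smooth cut-off function that is supported in $B_1$ in space and vanishes at time $t-\delta$. The choice $\varphi=p\beta^{p-1}\zeta^2$ in \eqref{beta} gives
$$
\sup_{[t-\delta,t]}\int\beta^p\zeta^2+\int_{t-\delta}^t\!\int|\nabla\beta^{p/2}|^2\zeta^2\le C\int_{t-\delta}^t\!\int\beta^p\big(|\nabla\zeta|^2+\zeta|\p_t\zeta|\big),
$$
with $C$ independent of $p$. Moser's iteration \cite{Moser} uses only these inequalities and the Sobolev inequality, and it yields
$$
\beta(t,0)^2\le C_\delta\int_{t-\delta}^t\!\int_{\Om'\cap B_1}\beta^2\le C_\delta\,\eps L^2+C_{\alpha,\delta,\eps}L .
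$$
Choose $\eps$ small and then $L$ large, so that the right-hand side is at most $L^2/4$. Then $u(t,0)\ge z(t,0)\ge e^{-L/2}-e^{-L}$, and $L$ depends only on $\alpha$, $\delta$, $K$ and $\Om$.
\end{proof}

The next lemma plays the role that the Harnack inequality plays in \cite{PSW}.

\begin{lem}\label{lem-harnack}
The following statements hold.
\begin{itemize}
\item[\rm(i)] If $T<\infty$, then for all $y\in\bar\Om$ and $t_1\in(0,T)$,
$$\liminf_{r\to0}\Theta(y,r)\le C\int_{t_1}^Tu(t,y)\,dt .$$
\item[\rm(ii)] If $T=\infty$, then $\liminf_{t\to\infty}\min_{\bar\Om}u(t,\cdot)>0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\delta\in(0,1)$, $r\le\frac12$ and $2r^2<t<T$, and put $g=r^2\av D_r+4\kappa_{2r}$. By \eqref{flux},
\begin{equation}\label{kappa'}
|\kappa_r'|\le r^{-1}\av{|J|}_r\le Cr^{-1}\sqrt{\kappa_r\av D_r}\le Cr^{-2}g .
\end{equation}
Take $\alpha=\alpha_\delta$ and $k=2u(t,y)/c_{\alpha,\delta}$. The conclusion of Lemma \ref{lem-growth} fails for this $k$. Hence $\av{\one_{\{u(s,\cdot)\ge k\}}}_r<\alpha_\delta$ for all $s$ in a subset of $(t-2\delta r^2,t-\delta r^2)$ of measure at least $\delta r^2/2$. For such $s$, \eqref{interp2} gives
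$$\kappa_r(s)\le k+\tfrac12\kappa_r(s)+\delta g(s).$$
Averaging over these $s$ and using \eqref{kappa'}, we obtain
\begin{equation}\label{harnack}
\kappa_r(t)\le C_\delta\,u(t,y)+\frac C{r^2}\int_{t-2\delta r^2}^tg(s)\,ds .
\end{equation}

(i) Let $r\le r_1$ and integrate \eqref{harnack} over $(t_1,T)$. The times $s<t_1$ contribute at most $Ar^2$. By \eqref{cacc} and \eqref{Qfinite}, $\int_{t_1}^Tg\le C\Theta(2r)+Ar^2$. Thus
$$
\Theta(r)\le C_\delta\int_{t_1}^Tu(t,y)\,dt+C\delta\,\Theta(2r)+Ar^2 .
$$
Fix $\delta$ with $C\delta\le\frac12$. This choice does not depend on $t_1$ or $y$. Iteration along $r=2^{-i}r_1$ proves (i).

(ii) Take $r=\frac12$. By conservation of mass, $\kappa_r\ge c$ and $\kappa_{2r}\le C$. Hence \eqref{harnack} gives
$$
c\le C_\delta\,u(t,y)+C\delta+C\int_{t-1}^t\!\int_\Om D,\qquad t>1.
$$
The last term tends to zero by \eqref{entropy}, so (ii) follows by fixing $\delta$ small.
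\end{proof}

\subsection{Decay of the oscillation}
We now compare $u$ with the heat flow. Conditions (a) and (b) below correspond to the two sides of the dichotomy.

\begin{lem}\label{lem-decay}
There are $\theta\in(0,\frac1{16}]$ and $\eps_0>0$ with the following property. For any $t_1\in(0,T)$ and $\ell>0$ there are $A_1,R_1>0$ such that
\begin{equation}\label{decay}
Q(y,\theta R)\le\tfrac12Q(y,R)+A_1R^2
\end{equation}
whenever $y\in\bar\Om$, $R\le R_1$ and one of the following holds:
\begin{itemize}
\item[\rm(a)] $\Lambda(t,x)\le\eps_0$ for all $t\in(t_1,T)$ and all $x\in\bar\Om$ with $|x-y|\le\ell$;
\item[\rm(b)] $\Theta(y,R)\le\eps_0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $R\le r_1$, $r=R/4$ and $I=(t_1-r^2,T)$. Put
$$Y=Q(R)+Ar^2,\qquad \eps=\Theta(R)+Ar^2,$$
so that $Y\le4\eps$. If $A$ is large enough, then \eqref{q-prop} and Lemma \ref{lem-cacc} give, for $\rho\in\{r,2r\}$,
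\begin{equation}\label{Y}
\int_Iq_\rho+r^2\int_I\av D_\rho+r^2\sup_I\av W_\rho\le CY,\qquad \int_I\kappa_\rho\le C\eps .
\end{equation}
For fixed $t\in(t_1,T)$, write $t_-=t-r^2$. On $[t_-,t]\times\bar\Om$ define
$$
h(s,\cdot)=P_{s-t_-}u(t_-,\cdot),\qquad F=\frac{(u-h)^2}{u+h},
$$
and let $\mathcal F(t)=\av{F(t,\cdot)}_r$.

\smallskip
\noindent{\bf Step 1: The heat flow.} We claim that, for every $\theta\le\frac1{16}$,
\begin{equation}\label{step1}
Q(\theta R)\le C\theta Y+C\theta^{-n}\int_{t_1}^T\mathcal F(t)\,dt .
\end{equation}
Write $\kappa=\kappa_r(t_-)$, $q=q_r(t_-)$ and $M=\av{|u(t_-,\cdot)-\kappa|}_r$. By the Cauchy--Schwarz inequality, $M\le2\sqrt{\kappa q}$. By \eqref{gauss},
$$|h(t,x)-\kappa|+r|\nabla h(t,x)|\le CMe^{|x-y|/r}.$$
Any $x\in\bar\Om$ is joined to $y$ by a path in $\bar\Om$ of length at most $C|x-y|$. Using the gradient bound if $|x-y|\le r$, and the bound on $h-\kappa$ otherwise, we find
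$$
|h(t,x)-h(t,y)|\le CM\xi(x),\qquad \xi(x):=\frac{|x-y|}re^{|x-y|/r}.
$$
If $h(t,y)\ge\kappa/2$, then $M^2/h(t,y)\le8q$. Otherwise $\kappa\le CM$, and hence $M\le Cq$. Since $(\sqrt a-\sqrt{a'})^2\le\min\{|a-a'|,|a-a'|^2/a'\}$ for $a,a'>0$, in both cases
$$\big(\sqrt{h(t,x)}-\sqrt{h(t,y)}\big)^2\le Cq(\xi+\xi^2).$$
As $\theta R\le r/4$, we have $\av{\xi+\xi^2}_{\theta R}\le C\theta$. Also $(\sqrt u-\sqrt h)^2\le F$. Therefore \eqref{q-prop} with $a=\sqrt{h(t,y)}$ gives
$$q_{\theta R}(t)\le C\theta q_r(t-r^2)+C\theta^{-n}\mathcal F(t).$$
Integration in $t$ proves \eqref{step1}.

\smallskip
\noindent{\bf Step 2: The error.} Let $\eta(s,\cdot)=r^{-n}P_{t+r^2-s}e_r$ for $s\in[t_-,t]$. Then $\p_s\eta=-\Delta\eta$, $\p_\nu\eta=0$, and
$$
cr^{-n}e_r\le\eta\le Cr^{-n}e_r,\qquad |\nabla\eta|\le Cr^{-n-1}e_r .
$$
These bounds follow from \eqref{gauss} and $e^{-|x-x'|/r}\le e_r(x')/e_r(x)\le e^{|x-x'|/r}$, with Jensen's inequality for the lower bound.

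Regard $F$ as a function of $(u,h)$, and set $\Gamma=8u^2h^2/(u+h)^3$. Direct calculation gives
$$
u\nabla F_u=-h\nabla F_h=\Gamma\,\nabla\log\frac uh,\qquad \Gamma\le2\min\{u,h\},\qquad
u|F_u|=\frac{u|u-h|(u+3h)}{(u+h)^2}\le3\sqrt{uF}.
$$
We integrate by parts, using $J\cdot\nu=\p_\nu h=\p_\nu\eta=0$. The terms containing $\nabla F\cdot\nabla\eta$ cancel, and
\begin{equation}\label{Fineq}
\begin{split}
\frac d{ds}\int_\Om F\eta&=\int_\Om\eta\,\Gamma\Big(b\cdot\nabla\log\frac uh-\Big|\nabla\log\frac uh\Big|^2\Big)+\int_\Om uF_u\,b\cdot\nabla\eta\\
&\le C\av{\min\{u,h\}|b|^2+r^{-1}\sqrt{uF}\,|b|}_r .
\end{split}
\end{equation}
Note that $F=0$ at $s=t_-$.

\smallskip
\noindent{\bf Step 3: Case (a).} The right-hand side of \eqref{Fineq} is at most $Cr^{-2}\av F_r+C\av{u|b|^2}_r$. By Gronwall's lemma, $\mathcal F(t)\le C\int_{t_-}^t\av{u|b|^2}_r\,ds$. Using \eqref{flux}, \eqref{Y} and \eqref{entropy}, we obtain
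\begin{equation}\label{casea}
\int_{t_1}^T\mathcal F\le Cr^2\int_I\av{\Lambda D}_r\le C\eps_0Y+Ar^2+Cr^{2-n}e^{-\ell/r}\le C\eps_0Y+(A+C_\ell)r^2 .
\end{equation}

\smallskip
\noindent{\bf Step 4: Case (b).} For $R_1$ small we have $\eps\le2\eps_0$. Let $S=S(s)=\{x:r|b(s,x)|>1\}$. Then
$$
r^{-1}\sqrt{uF}\,|b|\le3r^{-2}F+2\min\{u,h\}|b|^2+r^{-1}u|b|\one_S .
$$
Where $u\le2h$, this follows from Young's inequality. Where $u>2h$, it follows from $u/6\le F\le u$. Hence \eqref{Fineq} and Gronwall's lemma give
\begin{equation}\label{Fb}
\mathcal F(t)\le C\int_{t_-}^t\av{\min\{u,h\}|b|^2}_r\,ds+\frac Cr\int_{t_-}^t\av{u|b|\one_S}_r\,ds .
\end{equation}

Let $\delta\in(0,1)$. For $s\le t_-+\delta r^2$ we use $u|b|^2\le CD$. For larger $s$, \eqref{gauss} gives $h(s,x)\le C\delta^{-n/2}e^{|x-y|/(2r)}\kappa_{2r}(t_-)$, and therefore
$$
\av{h|b|^2}_r\le C\delta^{-n/2}\kappa_{2r}(t_-)\av W_{2r}\le C\delta^{-n/2}\kappa_{2r}(t_-)\,r^{-2}Y .
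$$
By \eqref{Y}, the integral over $(t_1,T)$ of the first term in \eqref{Fb} is at most $C(\delta+\delta^{-n/2}\eps)Y$.

For the second term, note that $\av{\one_S}_r\le r^2\av{|b|^2}_r\le CY\le C\eps$ for all $s\in I$. If $\eps_0$ is small in terms of $\delta$, then \eqref{interp2} applies, and \eqref{Y} gives $\int_I\av{u\one_S}_r\le C(\eps+\delta)Y$. Thus the integral of the second term is at most
$$
Cr\int_I\av{u|b|\one_S}_r\le C\Big(\int_I\av{u\one_S}_r\Big)^{1/2}\Big(r^2\int_I\av D_r\Big)^{1/2}\le C\sqrt{\eps+\delta}\;Y .
$$
Altogether,
\begin{equation}\label{caseb}
\int_{t_1}^T\mathcal F\le C\big(\delta+\delta^{-n/2}\eps_0+\sqrt{\eps_0+\delta}\,\big)Y .
\end{equation}

Insert \eqref{casea} or \eqref{caseb} into \eqref{step1}. Choose first $\theta$, then $\delta$, and then $\eps_0$, so that the total coefficient of $Y$ is at most $\frac12$ in both cases. These choices do not depend on $t_1$, $\ell$ or $y$, and \eqref{decay} follows.
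\end{proof}

The dichotomy now yields a subcritical bound for the gradients of the substances.

\begin{lem}\label{lem-morrey}
There are $\sigma\in(0,1)$ and $C_*>0$ such that
\begin{equation}\label{morrey}
\av{W(t,\cdot)}_{y,r}\le C_*r^{2\sigma-2}\qquad\text{for all }y\in\bar\Om,\ 0<r\le1,\ 0\le t<T.
\end{equation}
\end{lem}

\begin{proof}
Define $\sigma$ by $\theta^{2\sigma}=\frac12$. By compactness, it suffices to prove \eqref{morrey} for $y$ near an arbitrary point $y_0\in\bar\Om$. Given $R_0\le\min\{R_1,r_1\}$, put
$$\rho_i=\theta^iR_0,\qquad Z_i(y)=Q(y,\rho_i)+4A_1\rho_i^2.$$
Whenever \eqref{decay} holds with $R=\rho_i$, we have $Z_{i+1}(y)\le\frac12Z_i(y)$. We show that $t_1$, $\ell$ and $R_0$ can be chosen so that this is true for all $i\ge0$ and all $y$ near $y_0$.

\smallskip
\noindent{\bf Case 1:} $\int_0^Tu(t,y_0)\,dt=\infty$.

By (H2), there is $s_*>0$ such that $\lambda_j\le\eps_0/(2N)$ on $(0,s_*]$ for all $j$. By \eqref{exposure}, there is $t_1\in(0,T)$ with $v_j(t_1,y_0)<s_*$ for all $j$. The $v_j$ are continuous and decrease in time. Hence, for some $\ell>0$, we have $v_j(t,x)\le s_*$ whenever $t\ge t_1$ and $|x-y_0|\le2\ell$. Condition (a) then holds for every $y$ with $|y-y_0|\le\ell$, and we may take $R_0=\min\{R_1,r_1\}$.

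\smallskip
\noindent{\bf Case 2:} $\int_0^Tu(t,y_0)\,dt<\infty$.

By Lemma \ref{lem-harnack}(ii), $T<\infty$. Let $\eps_1\in(0,\eps_0]$, and take $\ell=1$. By Lemma \ref{lem-harnack}(i), we can choose first $t_1$ close to $T$ and then $R_0$ small, so that
$$\Theta(y_0,R_0)\le e^{-2}\eps_1\quad\text{and}\quad A_1R_0^2\le\eps_1.$$
Let $|y-y_0|\le R_0$. The weights $e_{R_0}$ centered at $y$ and at $y_0$ differ by a factor of at most $e$. Thus $\Theta(y,R_0)\le\eps_1$ and $Z_0(y)\le8\eps_1$.

Suppose that $\Theta(y,\rho_l)\le\eps_0$ for $0\le l\le i$. Then (b) holds at these radii, so $Z_l(y)\le8\eps_12^{-l}$ for $l\le i+1$. By \eqref{q-prop} and the triangle inequality in $L^2(t_1,T)$,
$$
\sqrt{\Theta(y,\rho_{i+1})}\le\sqrt{\Theta(y,R_0)}+C\theta^{-n/2}\sum_{l=0}^i\sqrt{Q(y,\rho_l)}\le C\theta^{-n/2}\sqrt{\eps_1}.
$$
The constant is independent of $i$ and $t_1$. We may therefore fix $\eps_1$ at the outset so that the right-hand side is at most $\sqrt{\eps_0}$. By induction, (b) holds at every radius $\rho_i$.

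\smallskip
In both cases, \eqref{Qfinite} and \eqref{q-prop} show that $r^{-2\sigma}Q(y,r)$ is bounded for $r\le R_0$ and $y$ near $y_0$. Lemma \ref{lem-cacc} then gives \eqref{morrey} for $t\ge t_1$ and $r\le R_0/2$. For larger $r$ we use \eqref{entropy}, and for $t\le t_1$ we use the boundedness of $W$ on $[0,t_1]\times\bar\Om$.
\end{proof}

\subsection{Global existence and convergence}
We can now prove the theorems of Subsection 2.1.

\begin{proof}[Proof of Theorem \ref{th-global}]
For $0<\tau\le1$ and $\tau\le t<T$, the no-flux condition gives
$$
u(t,y)=\big(P_\tau u(t-\tau,\cdot)\big)(y)+\int_0^\tau\!\!\int_\Om\nabla_xG(s,x,y)\cdot(ub)(t-s,x)\,dx\,ds .
$$
By \eqref{gauss}, \eqref{flux} and \eqref{morrey}, at any time,
$$
\int_\Om|\nabla_xG(s,x,y)|\,|b|\,dx\le Cs^{-1/2}\av{|b|}_{y,\sqrt s}\le C\big(C_*\|\mu\|_\infty\big)^{1/2}s^{\sigma/2-1}.
$$
Let $U(t)=\max_{s\le t}\|u(s,\cdot)\|_\infty$. By (H2), $\mu$ is nonincreasing in time. Hence
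\begin{equation}\label{duhamel}
\|u(t,\cdot)-P_\tau u(t-\tau,\cdot)\|_\infty\le C\big(C_*\|\mu(t-\tau,\cdot)\|_\infty\big)^{1/2}\tau^{\sigma/2}U(t).
\end{equation}
Fix $\tau_0\in(0,1]$ so that the right-hand side is at most $\frac12U(t)$ whenever $\tau\le\tau_0$. We take $\tau=\min\{t,\tau_0\}$ and use \eqref{gauss} and conservation of mass. This gives
$$
\|u(t,\cdot)\|_\infty\le\|u_0\|_\infty+C\tau_0^{-n/2}\int_\Om u_0+\frac12U(t),\qquad 0<t<T.
$$
So $U$ is bounded on $[0,T)$, and $T=\infty$ by Proposition \ref{prop-local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-long}]
By Lemma \ref{lem-harnack}(ii), $\int_0^tu(s,x)\,ds\ge ct-C$ uniformly in $x$. Thus $\|v_j(t,\cdot)\|_\infty\to0$ by \eqref{exposure}. The increasing function $\chi_jf_j$ tends to $0$ at the origin, since otherwise $\chi_j\ge c/f_j$, contrary to (H1). Therefore $\|\mu(t,\cdot)\|_\infty\to0$.

Write $\osc\phi=\max\phi-\min\phi$. Since $G(1,\cdot,\cdot)$ has a positive lower bound, $\osc P_1\phi\le(1-c)\osc\phi$ for some $c\in(0,1)$. By \eqref{duhamel} with $\tau=1$ and Theorem \ref{th-global},
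$$
\osc u(t+1,\cdot)\le(1-c)\osc u(t,\cdot)+C\|\mu(t,\cdot)\|_\infty^{1/2}.
$$
It follows that $\osc u(t,\cdot)\to0$. As the mean of $u$ is $\bar u_0$, the convergence is proved. Under the additional assumptions, \eqref{exposure} shows that the $v_j$ decay exponentially. So does $\mu\le C\sum_jv_j^{1-a}$, and hence so does $\osc u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Condition (H1) is clear. Moreover,
$$
(\chi f)'=\chi s^{m-1}\Big(\frac{s\chi'}\chi+m\Big),\qquad \lambda=\frac{s\chi}{s\chi'/\chi+m}.
$$
In both cases $s\chi'/\chi+m$ has a positive lower bound, and $s\chi(s)\to0$ as $s\to0$. Thus (H2) holds, and Theorems \ref{th-global} and \ref{th-long} apply.
\end{proof}

\section{Proof of the main result for system \eqref{ACmodel}}

\begin{proof}[Proof of Theorem \ref{th-AC}]
Put $v_1=c$ and $v_2=w-k_2/k_3$. These functions satisfy $\p_tv_1=-k_1uv_1$ and $\p_tv_2=-k_3uv_2$, so they remain positive along any classical solution. After multiplying the time variable by $d$, system \eqref{ACmodel} becomes \eqref{model} with $N=2$ and
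$$
\chi_1(s)=\frac{\chi_0}{d(1+k_0s)},\qquad f_1(s)=\frac{k_1s}d,\qquad \chi_2(s)=\frac{\rho_0}d,\qquad f_2(s)=\frac{k_3s}d .
$$
Both products $\chi_jf_j$ have positive derivative, and $\lambda_1(s)=\chi_0s/d$, $\lambda_2(s)=\rho_0s/d$. Hence (H1)--(H3) hold. Since the $f_j$ are linear and the $\chi_j$ are bounded, the conclusion follows from Proposition \ref{prop-local} and Theorems \ref{th-global} and \ref{th-long}.
\end{proof}

\section{Discussion and Conclusion}

\subsection{For system \eqref{model}: consumption prevents collapse}
Theorem \ref{th-global} shows that an attractant which is consumed cannot drive the cells to collapse, even if it does not diffuse. The proof identifies the reason. A site exposed to an unbounded cumulative density loses its attractant, so the cells near it essentially diffuse. At any other site, Lemma \ref{lem-harnack} shows that too few cells pass nearby to build steep gradients. Thus the mobility of the cells supplies the spatial coupling that, in \cite{SWY1,SWY2}, comes from the diffusion of the signal. By Theorem \ref{th-long}, all spatial patterns are transient.

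\subsection{For system \eqref{ACmodel}: two guidance cues}
Theorem \ref{th-AC} gives global well-posedness of the Anderson--Chaplain model in three-dimensional tissue, for arbitrary chemotactic and haptotactic strengths, provided that $w_0>k_2/k_3$. Where $w_0<k_2/k_3$, the cells are net producers of an attractant. Both the entropy identity and the monotonicity of $\omega$ may then lose their signs, and our proof does not apply.

\subsection{Summary}
A Harnack inequality and a dichotomy for the cumulative density were used in \cite{PSW} to describe large-time behavior. At small scales, the same two ideas show that smoothness propagates for large data in the angiogenesis system of \cite{CPZ1,CPZ2}, in bounded domains of every dimension. Our bound for $u$ comes from a covering argument and is not explicit in the data. We also leave open the logarithmic sensitivity, for which $\omega$ cannot be kept between two positive constants, and coefficients for which $\chi f$ is not increasing.

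\end{document}
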